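\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Lorentzian Sasaki-Einstein Metrics on Smale Manifolds]
{Lorentzian Sasaki-Einstein Metrics on Smale Manifolds with Prescribed Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomez proved that every connected sum $\#kS^2\times S^3$ carries negative Sasaki $\eta$-Einstein and Lorentzian Sasaki-Einstein metrics. We extend this to all simply-connected spin five-manifolds with $H_2=\Z^k\oplus\bigoplus_{i=1}^s(\Z/m_i)^{2g_i}$, provided $k$ exceeds a bound that depends on $s$ alone, and neither on the orders $m_i$ nor on the multiplicities $g_i$. For pairwise coprime $m_i$ the bound is $k\geq1$, which is optimal. We also construct a simply-connected spin five-manifold that is negative Sasakian but has no Sasaki $\eta$-Einstein metric. Hence the two evident necessary conditions for a Lorentzian Sasaki-Einstein metric, being spin and being Sasakian, are not sufficient.
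\end{abstract}
\maketitle

\section{Introduction}
A Sasakian manifold is foliated by its Reeb vector field, and the geometry transverse to this foliation is K\"ahler. The structure is called negative when the basic first Chern class is negative. If in addition the contact bundle $\cD$ has $c_1(\cD)=0$, the manifold carries a negative Sasaki $\eta$-Einstein metric and a Lorentzian Sasaki-Einstein metric \cite{BGM}. A simply-connected manifold with such a metric must be spin and Sasakian. In dimension five one is therefore led to \emph{Smale manifolds}, that is, compact simply-connected spin five-manifolds. They are classified by $H_2(M,\Z)$, which can be any group $\Z^k\oplus A\oplus A$ with $A$ finite abelian \cite{Sm}.

Answering a question of Boyer and Galicki \cite{BG}, Gomez \cite{Gom1} constructed these metrics on all Smale manifolds with $A=0$, which are the connected sums $\#kS^2\times S^3$. Torsion brings obstructions. Let $t(M)$ be the largest number of distinct powers of a single prime that occur as orders of cyclic summands of $H_2(M,\Z)$. Koll\'ar \cite{Kol1,Kol2} showed that a Sasakian Smale manifold has $b_2(M)\geq t(M)-1$, and that many rational homology spheres with $t(M)=1$ are not Sasakian.

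Our main result is the following.

\begin{theorem}\label{main}
For every $s\geq0$ there is an integer $\kappa(s)$, with $\kappa(0)=1$, that has the following property. Let $M$ be a Smale manifold with
$$H_2(M,\Z)=\Z^k\oplus\bigoplus_{i=1}^s(\Z/m_i)^{2g_i}\oplus\bigoplus_{j=1}^r(\Z/\mu_j)^{2\gamma_j}.$$
Here $r\geq 0$, $m_i\geq2$ and $g_i,\gamma_j\geq1$ are arbitrary, and the $\mu_j\geq2$ are prime to each other and to every $m_i$. If $k\geq\kappa(s)$, then $M$ admits infinitely many inequivalent negative Sasaki $\eta$-Einstein structures, and infinitely many inequivalent Lorentzian Sasaki-Einstein structures.
\end{theorem}

Thus, once $s$ is fixed, a single Betti number accommodates torsion with arbitrarily many cyclic summands. By Koll\'ar's results $\kappa(0)$ cannot be lowered, and $\kappa(s)\geq s-1$, so some dependence on $s$ is unavoidable.

One would like to go on and prove that every Sasakian Smale manifold is Lorentzian Sasaki-Einstein. This is true when $t(M)\leq1$, and in particular when $b_2(M)=0$ (Corollary \ref{cor1}). It fails in the first remaining case.

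\begin{theorem}\label{counter}
There is a Smale manifold $M$ with $b_2(M)=1$ and $t(M)=2$ which admits a negative Sasakian structure, but on which every Sasakian structure has $c_1(\cD)\neq0$. In particular $M$ has no Sasaki $\eta$-Einstein metric and no Lorentzian Sasaki-Einstein metric.
\end{theorem}

Let us compare this with earlier work. Gomez \cite{Gom2} realized each torsion group $(\Z/m)^{2g}$, $g>1$, on a Lorentzian Sasaki-Einstein link, whose Betti number is dictated by the construction. Mu\~noz, Sch\"utt and Tralle \cite{MST} gave another construction of negative structures on $\#kS^2\times S^3$. They also showed that a simply-connected rational homology five-sphere with a positive Sasakian structure has a negative one. Mu\~noz and Tralle \cite{MT} produced Sasakian structures, with no condition on the Chern classes, in the case $s=0$, $k\geq1$. We use their hyperelliptic curves for the summands $(\Z/\mu_j)^{2\gamma_j}$. Sasakian examples with $t(M)=b_2(M)+1$ and all $g_i$ equal are given in \cite{CMST}. Mu\~noz \cite{Mun} showed that Koll\'ar's inequality does not guarantee a Sasakian structure when $b_2=2$; see also \cite{MR}.

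For Theorem \ref{main} we need rational surfaces of bounded Picard number that contain disjoint curves of prescribed total genera. The key step is to break the $g_i$ into a bounded number of pieces by simultaneous Diophantine approximation, and to realize the pieces by plane curves that meet in a bounded number of points. As in \cite{Gom1,MST}, we use rational branch curves, which add no torsion; here they make the orbifold canonical class ample. For Theorem \ref{counter} we follow Koll\'ar \cite{Kol1} and Mu\~noz \cite{Mun} in playing torsion at many primes against a bound on the number of singular points. In our example this determines the singularity of the base, and the local group there obstructs $c_1(\cD)=0$.

The function $\kappa$ given by our proof grows very fast. We do not know its true order of growth, nor whether a bound depending on $t(M)$ alone would do. We also leave open whether every Sasakian Smale manifold has a negative Sasakian structure.

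Sections 2 and 3 collect what we need about Seifert bundles and $\eta$-Einstein structures. Sections 4 and 5 prove the two theorems, and we end with two corollaries.

\section{Sasakian Geometry and Seifert Bundles over Surfaces}
General references for this section are \cite{BG} and \cite{Kol1}. An \emph{orbifold} $(X,\Delta)$ is a normal projective surface $X$ with a branch divisor $\Delta=\sum(1-\frac1{m_i})D_i$, such that every point $o$ has a chart $\C^2/G_o$ with $G_o$ a finite cyclic diagonal group. The branch curves through $o$ are images of coordinate axes, and the \emph{multiplicity} $m_i$ is the order of the subgroup that fixes the axis pointwise. Hence at most two branch curves pass through a point, and two that meet have coprime multiplicities.

Let $X^0$ be the smooth locus of $X$ and $\widetilde X$ the minimal resolution. Let $n_o$ be the order of $G_o$ modulo reflections. A curve $D$ that is locally the image of an axis satisfies the adjunction formula
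\begin{equation}\label{adj}
(K_X+D)\cdot D=2g(D)-2+\sum_{o\in D}\Bigl(1-\frac1{n_o}\Bigr).
\end{equation}

An orbifold line bundle is \emph{faithful} if every $G_o$ acts faithfully on its fiber. On the fiber of the orbifold canonical bundle $K^{orb}=K_X+\Delta$, the group $G_o$ acts by $\det^{-1}$. The circle bundle $M(L)$ of an ample faithful bundle $L$ is a quasiregular Sasakian five-manifold, and every compact quasiregular Sasakian five-manifold arises in this way. It is negative exactly when $K^{orb}$ is ample. Any Sasakian structure can be approximated by quasiregular ones with the same complex contact bundle $\cD$.

The group $\pi_1^{orb}(X,\Delta)$ is the quotient of $\pi_1(X^0\setminus\bigcup D_i)$ by the $m_i$-th powers of the meridians of the $D_i$. It is also the quotient of $\pi_1(M(L))$ by the class of a general fiber. Suppose that it is trivial. Then $H^2_{orb}(X,\Z)$ is free, and $M(L)$ is simply-connected if and only if $c_1(L)$ is primitive. The Gysin sequence gives
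\begin{equation}\label{gysin}
H^2(M(L),\Z)=H^2_{orb}(X,\Z)/\Z c_1(L),\qquad c_1(\cD)=-[K^{orb}].
\end{equation}
The class $w_2(M(L))$ is the reduction of $c_1(\cD)$ mod $2$. If $X$ is rational, then $c_1$ identifies the group of orbifold line bundles with $H^2_{orb}(X,\Z)$.

\begin{theorem}[\cite{Kol1}]\label{kollar}
If $M=M(L)$ is simply-connected, then
$$H_2(M,\Z)=\Z^{b_2(X)-1}\oplus\bigoplus_i(\Z/m_i)^{2g(D_i)},$$
and the map $H^2(X,\Z)\to\bigoplus_i\Z/m_i$ given by evaluation on the $D_i$ is onto. In particular, the branch curves whose multiplicity is divisible by a given prime are disjoint, and linearly independent in $H_2(X,\Q)$.
\end{theorem}

A point of type $A_{n-1}$ is the quotient of $\C^2$ by $(\xi_1,\xi_2)\mapsto(\zeta\xi_1,\zeta^{-1}\xi_2)$, $\zeta^n=1$. The case $n=1$ is a smooth point. Give the two axes coprime multiplicities $m,m'\geq1$. The resulting local group is
$$G_o=\{(\alpha,\beta):\alpha^m\beta^{m'}=1,\ \alpha^{mn}=1\}.$$

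\begin{lemma}\label{local}
The group $G_o\cap\SL_2$ has order $\gcd(m-m',n)$. If this number is $1$, then $G_o$ is cyclic and $K^{orb}$ is faithful at $o$.
\end{lemma}
\begin{proof}
The element $(\alpha,\alpha^{-1})$ lies in $G_o$ exactly when $\alpha^{m-m'}=\alpha^{mn}=1$, and $m$ is prime to $m-m'$. If the intersection is trivial, then $\det$ embeds $G_o$ in $\C^*$.
\end{proof}

We compute fundamental groups with a theorem of Nori \cite[Proposition 3.27]{Nori}. Let $B$ and $B'$ be curves that meet transversally on a smooth projective surface $S$. Suppose that $B$ is nodal and that its components are smooth with positive self-intersection. Then the kernel of $\pi_1(S\setminus(B\cup B'))\to\pi_1(S\setminus B')$ is abelian.

\begin{lemma}\label{nori}
Write $\Delta=\Delta_0+\Delta_1$ with no common components. Suppose that $\pi_1^{orb}(X,\Delta_0)=1$, and that the strict transform in $\widetilde X$ of each component of $\Delta_1$ has positive self-intersection. Then $\pi_1^{orb}(X,\Delta)$ is abelian and is generated by the meridians of the components of $\Delta_1$. Each smooth complete curve $Z\subset X^0$ transverse to $\Delta$ gives the relation $\sum_i(Z\cdot D_i)\omega_i=0$, where $\omega_i$ is the meridian of $D_i$.
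\end{lemma}
\begin{proof}
Apply Nori's theorem on $\widetilde X$, with $B$ the support of $\Delta_1$, and $B'$ the union of the support of $\Delta_0$ and the exceptional curves. Nori's kernel maps onto the kernel of $\pi_1^{orb}(X,\Delta)\to\pi_1^{orb}(X,\Delta_0)$, and it is normally generated by the meridians of $B$. The relation comes from the boundary of $Z$ with small discs around $Z\cap\bigcup D_i$ removed.
\end{proof}

\section{The $\eta$-Einstein Condition and Its Lorentzian Version}
A Sasakian structure $(\xi,\eta,\Phi,g)$ is \emph{$\eta$-Einstein} if $Ric_g=\lambda g+\nu\,\eta\otimes\eta$ for constants $\lambda$ and $\nu$. Equivalently, its transverse K\"ahler metric is Einstein. It is negative when $\lambda<-2$. Replacing $g$ by $g-2\eta\otimes\eta$ gives a bijection between Sasakian and Lorentzian Sasakian structures. The Lorentzian metric is Einstein exactly when the transverse metric is Einstein with one particular negative constant, and a transverse homothety rescales that constant. Together with the transverse Aubin-Yau theorem \cite{ElK}, this gives the following.

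\begin{theorem}[\cite{BGM}]\label{bgm}
Let $M$ be a compact simply-connected five-manifold. If $M$ has a negative Sasakian structure with $c_1(\cD)=0$, then it has a negative Sasaki $\eta$-Einstein structure and a Lorentzian Sasaki-Einstein structure with the same Reeb foliation. Conversely, if $M$ has a Sasaki $\eta$-Einstein or a Lorentzian Sasaki-Einstein structure, then it has a Sasakian structure with $c_1(\cD)=0$.
\end{theorem}

We express the condition $c_1(\cD)=0$ on the base in two ways, one for each of our theorems.

\begin{proposition}\label{criterion}
Suppose that $X$ is rational, that $\pi_1^{orb}(X,\Delta)=1$, and that $K^{orb}$ is ample and faithful. Then the Smale manifold with the homology given in Theorem \ref{kollar} has negative Sasaki $\eta$-Einstein and Lorentzian Sasaki-Einstein structures with base $(X,\Delta)$.
\end{proposition}
\begin{proof}
Write $K^{orb}=rL$ with $r>0$ and $L$ primitive. Then $L$ is ample and faithful, and $M(L)$ is simply-connected and negative. By \eqref{gysin} we have $c_1(\cD)=0$, so $M(L)$ is spin. Now apply Theorems \ref{kollar} and \ref{bgm}.
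\end{proof}

\begin{proposition}\label{obstruction}
Suppose that $M(L)$ is simply-connected and has $c_1(\cD)=0$. If a prime $p$ divides the multiplicity of some branch curve, then no local group contains an element of $\SL_2$ of order $p$.
\end{proposition}
\begin{proof}
By \eqref{gysin}, $c_1(K^{orb})=rc_1(L)$ for an integer $r$. Restricting to the classifying space of $G_o$, we see that $\det^{-1}$ is the $r$-th power of a faithful character of $G_o$. So an element of order $p$ in any local group has determinant one if and only if $p\mid r$. Along the given branch curve there is a reflection of order $p$. Hence $p\nmid r$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The proof has three steps. Step I adds curves of large genus to a given plane curve while creating few singular points. Step II shows that a bounded number of such additions reaches any $(g_1,\dots,g_s)$. Step III turns the resulting plane curve into an orbifold to which Proposition \ref{criterion} applies. The genus of an irreducible polynomial means the geometric genus of its zero set.

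\begin{definition}
Let $P\in\C[x,y]$ be monic of degree $d\geq0$ in $y$, without repeated factors, and let $a\geq0$. We call $P$ \emph{split of type $(d,\sigma,a)$} if there is a set $\Sigma\subset\C$ with at most $\sigma$ elements such that:
\begin{enumerate}
\item the curve $P=0$ is smooth at all points with $x\notin\Sigma$;
\item for each $x_0\in\Sigma$, all roots $y$ of $P$ lie in $\C[[x-x_0]]$;
\item over $\C((1/x))$, all roots $y$ of $P$ lie in that field and have degree at most $a$ in $x$.
\end{enumerate}
\end{definition}
Condition (2) holds at $x_0$ whenever $P(x_0,y)$ has simple roots. Note that $d$ and $\sigma$ do not limit the order of contact between branches.

\medskip
\noindent\textbf{Step I. Adding curves of large genus.}

\begin{lemma}\label{extend}
Let $P$ be split of type $(d,\sigma,a)$ and put $\delta=d+2$. Let $G\geq\delta^2(a+\delta^2)$ be an integer, and let $G_1,\dots,G_q\in\{G-1,G\}$. Then there are irreducible polynomials $P_j$ of genus $G_j$ such that $PP_1\cdots P_q$ is split of type $(d+q\delta,\ \sigma+3+q^2,\ G+2)$.
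\end{lemma}
\begin{proof}
After an affine change of $x$ and a translation of $y$, both $P(0,y)$ and $P(1,y)$ have simple nonzero roots. Put $p(b)=\frac12(\delta-1)(\delta b-2)$. Let $b$ be the least integer with $p(b)>G$, and put $n=p(b)-G$. Then $1\leq n\leq\frac12\delta(\delta-1)$ and $b>2G/\delta^2$. Also $G\geq p(b-1)\geq b-2$. It follows that
$$\max(a,n+1)<b\leq G+2,\qquad \delta b-2>2n.$$
The polynomial
$$Q=y\,\bigl(y-x^n(x-1)\bigr)\,P$$
has degree $\delta$ in $y$ and no repeated factor. Choose $x_2\neq0,1$ such that $Q(x_2,y)$ has simple roots. Put $e_j=1$ if $G_j=G-1$, and $e_j=x_2$ if $G_j=G$. Define
$$P_j=Q-\varphi_j,\qquad \varphi_j=c_j\,x^{\delta b-2}(x-e_j)^2,$$
where the distinct nonzero constants $c_1,c_2,\dots$ are chosen in turn, each outside a finite set.

\emph{Singularities of $P_j$.} We take $c_j$ to be a regular value of the function $Q/(x^{\delta b-2}(x-e_j)^2)$. Then $P_j=0$ is smooth for $x\neq0,e_j$. Over these two values $P_j$ agrees with $Q$, so the only multiple roots there are the double roots $y=0$ at $x=0$ and, if $e_j=1$, at $x=1$.

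At $(0,0)$ the Weierstrass polynomial of $P_j$ is congruent to $y(y-x^n(x-1))$ modulo $x^{\delta b-2}$. Its discriminant therefore has order $2n$, and it has two roots in $\C[[x]]$ whose difference has order $n$. If $e_j=1$, the quadratic part of $P_j$ at $(1,0)$ is
$$P(1,0)\,y\bigl(y-(x-1)\bigr)-c_j(x-1)^2.$$
For general $c_j$ this gives two roots in $\C[[x-1]]$ whose difference has order one.

At infinity put $y=x^bw$. All roots of $Q$ have degree less than $b$, so $x^{-\delta b}P_j\equiv w^\delta-c_j$ modulo $1/x$. Hence the roots of $P_j$ lie in $\C((1/x))$, and both the roots and their differences have degree exactly $b$.

\emph{Irreducibility and genus.} Suppose that $P_j$ is a product of two nonconstant monic factors. By the behavior at infinity, their resultant in $y$ has degree at least $b$. By the description of the singular points, it has at most $n+1<b$ zeros, counted with multiplicity. So $P_j$ is irreducible.

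The discriminant of $P_j$ has degree $\delta(\delta-1)b$. The singular points account for $2n$ of its zeros, or $2n+2$ if $e_j=1$. The remaining zeros count the ramification of the projection to the $x$-line, which is unramified at infinity. By the Hurwitz formula the genus is $p(b)-n=G$ if $e_j=x_2$, and $G-1$ if $e_j=1$.

\emph{The product.} Let $\Sigma'$ consist of $\Sigma$, the points $0,1,x_2$, and the zeros of the differences $\varphi_i-\varphi_j$ for $i<j$. Then $|\Sigma'|\leq\sigma+3+q^2$. Since $P$ divides $Q$, the curves $P=0$ and $P_1=0,\dots,P_q=0$ are smooth and pairwise disjoint over $\C\setminus\Sigma'$. Conditions (1) and (3) follow.

It remains to arrange (2) for each factor at each point of $\Sigma'$. We already have it for $P$ on $\Sigma\cup\{0,1,x_2\}$, and for $P_j$ at $0$ and $e_j$. When choosing $c_j$, we impose two more conditions.
\begin{itemize}
\item $P_j(x_0,y)$ has simple roots for each $x_0\neq0,e_j$ that lies in $\Sigma\cup\{1,x_2\}$ or is a zero of some $\varphi_i-\varphi_l$ with $i<l<j$.
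\item If $i<j$ and $e_i\neq e_j$, then the nonzero zeros of $\varphi_i-\varphi_j$ avoid the finite set of $x$ over which one of $P,P_1,\dots,P_{j-1}$ has a multiple root.
\end{itemize}
Each condition excludes finitely many values of $c_j$. Over a zero as in the second condition, $P_j$ agrees with $P_i$, so it has simple roots too. If $e_i=e_j$, the only zeros of $\varphi_i-\varphi_j$ are $0$ and $e_j$. This proves (2).
\end{proof}

\noindent\textbf{Step II. Reaching all genera.}

\begin{lemma}\label{approx}
Given $s\geq1$ and $\varepsilon>0$, there is an $N$ with the following property. Every nonzero $g\in\R_{\geq0}^s$ can be written as $g=\Gamma v+\rho$, where $\Gamma>0$, $v\in\Z_{\geq0}^s$, $\sum v_i\leq N$, $0\leq\rho_i\leq\varepsilon\Gamma$ for all $i$, and $\rho_j=0$ for some $j$ with $v_j>0$.
\end{lemma}
\begin{proof}
By homogeneity and compactness, it suffices to find, for each point $\theta$ of the simplex $\sum\theta_i=1$, a single $v$ that works near $\theta$. Let $I$ be the support of $\theta$ and let $\mu=\min_{i\in I}\theta_i$. Choose $\epsilon_1>0$ with $\epsilon_1(1+1/\mu)<\varepsilon$. By Dirichlet's theorem there are $\tau>0$ and positive integers $v_i$, $i\in I$, with $|\tau\theta_i-v_i|<\epsilon_1$. Put $v_i=0$ for $i\notin I$, and define
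$$\Gamma(g)=\min_{i\in I}g_i/v_i,\qquad \rho(g)=g-\Gamma(g)v.$$
Then $\rho(g)\geq0$, and $\rho_j(g)=0$ for an index $j$ that attains the minimum. At $g=\theta$ we have $\rho_i=0$ for $i\notin I$, and for $i\in I$
$$\rho_i/\Gamma=\theta_iv_j/\theta_j-v_i<\epsilon_1(1+1/\mu)<\varepsilon.$$
By continuity $\rho_i<\varepsilon\Gamma$ for all $i$ in a neighborhood of $\theta$.
\end{proof}

\begin{proposition}\label{curves}
For every $s\geq0$ there is a constant $C_s$, with $C_0=0$, such that the following holds. For all integers $g_1,\dots,g_s\geq0$ there is a split polynomial of type $(d,\sigma,a)$, with $d,\sigma\leq C_s$ and $a\leq2+\max g_i$, whose irreducible factors can be sorted into $s$ classes so that the genera in the $i$-th class add up to $g_i$.
\end{proposition}
\begin{proof}
We use induction on $s$. If $s=0$, or if all the $g_i$ vanish, take $P=1$ and $a=0$. Otherwise put $c=C_{s-1}+2$ and $\varepsilon=1/(2c^2)$. Write $g=\Gamma v+\rho$ as in Lemma \ref{approx}, with $\rho_j=0$ and $v_j>0$.

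Suppose first that $\Gamma\geq2c^2(N+2+c^2)$, and put $G=\lceil\Gamma\rceil$. The integer $g_j=\Gamma v_j$ is at least $G$, and it is a sum of $v_j$ terms from $\{G-1,G\}$. For $i\neq j$ put $g_i'=g_i-(G-1)v_i$, so that $0\leq g_i'\leq\varepsilon\Gamma+N$. By induction, the $s-1$ numbers $g_i'$ are realized by a split polynomial $P$ with $\delta=d+2\leq c$, $\sigma\leq c$ and $a\leq\varepsilon\Gamma+N+2$. Then
$$\delta^2(a+\delta^2)\leq\Gamma/2+c^2(N+2+c^2)\leq G.$$
By Lemma \ref{extend} we can add $v_i$ factors of genus $G-1$ to each class $i\neq j$, together with $v_j$ factors of total genus $g_j$ that form the class $j$. At most $N$ factors are added. So the new $d$ and $\sigma$ are bounded in terms of $s$, and the new $a$ is $G+2\leq g_j+2$.

If $\Gamma<2c^2(N+2+c^2)$, then $g$ belongs to a finite set that depends only on $s$. For such $g$ take $\prod_{g_i>0}(y^2-f_i(x))$, with $f_i$ general of degree $2g_i+2$. This polynomial is split, with $a=1+\max g_i$ and with $\Sigma$ the set of zeros of the $f_i-f_l$, $i\neq l$. We choose $C_s$ large enough to cover these finitely many cases as well.
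\end{proof}

\noindent\textbf{Step III. The orbifold.}

\begin{proposition}\label{realize}
Let $P$ be split of type $(d,\sigma,a)$, with irreducible factors of genera $h_1,\dots,h_u$. Let $l_1,\dots,l_u\geq2$ be arbitrary. Let $\mu_1,\dots,\mu_r\geq2$ be prime to each other and to every $l_i$, and let $\gamma_j\geq1$. If $k\geq1+d(4\sigma+5)$, then the conclusion of Theorem \ref{main} holds for the Smale manifold with
$$H_2=\Z^k\oplus\bigoplus_i(\Z/l_i)^{2h_i}\oplus\bigoplus_j(\Z/\mu_j)^{2\gamma_j}.$$
\end{proposition}
\begin{proof}
At most one $\mu_j$ is even. Choose $e\in\{0,1\}$ so that $\gamma_j+e$ is even for that $j$, if there is one. If $d>0$, let $S_0=\PP^1\times\PP^1$, ruled by $x$, and let $D$ be the closure of the curve $P=0$. If $d=0$, let $S_0$ be the Hirzebruch surface $\F_e$ and let $D$ be empty. Write $F$ for the fiber class, so that $D\cdot F=d$.

\emph{The surface.} Over $\Sigma\cup\{\infty\}$ every branch of $D$ is a local section, and elsewhere $D$ is smooth. Blow up singular points of $D$ until its strict transform is a disjoint union of smooth curves $D_1,\dots,D_u$. Each center lies on a local section, so it is a smooth point of its fiber. The reducible fibers are therefore reduced trees of smooth rational curves, and the $D_i$ meet them transversally at smooth points. Call these fibers \emph{special}. There are at most $\sigma+1$ of them, and a component with $\nu$ neighbors has self-intersection $-\nu$.

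Next blow up one general point of each $D_i$, with exceptional curve $E_i$. Then blow up $k'$ further general points, where $k'\geq0$ is fixed below. Call the result $S$.

In each special fiber mark the strict transform of the original fiber, the components that meet some $D_i$, and the components with at least three neighbors. A leaf of the tree other than the original fiber is an exceptional curve on which no further point was blown up, so it meets some $D_i$. Hence all leaves are marked, and there are at most $d+1$ of them. At most $d-1$ components have three or more neighbors, so at most $2d$ components are marked.

The unmarked components form at most $2d-1$ chains of $(-2)$-curves, each joining two marked components. In each chain of odd length, mark one end curve as well. Now contract the remaining chains. We obtain a rational surface $X$ whose singular points have type $A_{n-1}$ with $n$ \emph{odd}. They lie off the $D_i$, and the two axes at each of them are marked components. Each special fiber of $X$ has between $2$ and $4d-1$ components. Thus
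$$b_2(X)-1-k'\leq1+4d(\sigma+1)+d\leq k,$$
and we choose $k'$ so that $b_2(X)=k+1$.

\emph{The divisor $\Delta_0$.} Give $D_i$ the multiplicity $l_i$. Let $n_0$ be the product of the orders $n$ of the singular points. Give the components of the special fibers of $X$ distinct prime multiplicities that divide no $l_i$ or $\mu_j$ and are congruent to $\pm1$ modulo $n_0$, with opposite signs on components that meet. This is possible because the fibers are trees. Let $\Delta_0$ be the resulting branch divisor. At a singular point we have $\gcd(m-m',n)=\gcd(2,n)=1$. By Lemma \ref{local}, $(X,\Delta_0)$ is an orbifold with faithful canonical bundle.

The sphere $E_i\subset X^0$ meets $\Delta_0$ in a single point, transversally, and that point lies on $D_i$. So the meridian of $D_i$ is trivial in $\pi_1^{orb}(X,\Delta_0)$. This group is therefore a quotient of the fundamental group of the complement of the special fibers. That complement is a blown-up $\PP^1$-bundle over a punctured sphere, so its fundamental group is generated by loops around the special fibers. The fibers are reduced, so the loop around a special fiber is conjugate to the meridian of each of its components. Two of these meridians have coprime orders. Hence $\pi_1^{orb}(X,\Delta_0)=1$.

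\emph{The divisor $\Delta_1$.} By contracting leaves one at a time, a reducible fiber of $S$ can be blown down to any one of its components. So for each component of a reducible fiber of $X$, there is a birational morphism over $\PP^1$ from $X$ to a Hirzebruch surface that does not contract this component. Take these morphisms together with $X\to S_0$. For each of them, let $A_\alpha$ be the pull-back of a very ample class of degree one on the fibers. The product of the morphisms contracts no curve, so $A=\sum A_\alpha$ is ample. Each system $|A_\alpha|$ is base point free, and its general member is a smooth rational curve in $X^0$ of positive self-intersection.

There is also a birational morphism $X\to\F_e$ over $\PP^1$. This is clear if $d=0$ or $e=0$. Otherwise, modify $X\to S_0$ by contracting the other component of the fiber through $E_1$ in place of $E_1$. Let $Z$ be a section of $\F_e$ with $Z^2=e$. The class $2Z+(\gamma_j+1-e)F$ is very ample, and its smooth members have genus $\gamma_j$. Let $B_j\subset X^0$ be the pull-back of a general member, and give it multiplicity $\mu_j$.

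Choose $J\geq 1$ so large that
$$K_X+\Delta_0+\sum_j\Bigl(1-\frac1{\mu_j}\Bigr)B_j+\frac J2A$$
is ample. Take $J$ general members of each $|A_\alpha|$, and give them distinct prime multiplicities that divide none of those used so far. These curves and the $B_j$ form $\Delta_1$. Put $\Delta=\Delta_0+\Delta_1$.

By Bertini's theorem all the new crossings are nodes in $X^0$, and the two multiplicities at each of them are coprime. So $(X,\Delta)$ is an orbifold and $K^{orb}$ is faithful. It is ample because the $A_\alpha$ are nef and every coefficient of $\Delta$ is at least $\frac12$.

By Lemma \ref{nori}, $\pi_1^{orb}(X,\Delta)$ is abelian and is generated by the meridians of $\Delta_1$. Let $p$ be a prime that divides the multiplicity of a component $B$ of $\Delta_1$. It divides no other multiplicity. The relation given by a general fiber kills the $p$-primary part of the meridian of $B$, unless $p=2$ and $B=B_j$. In that case a general member of $|Z+F|$ kills it, since $(Z+F)\cdot B_j=\gamma_j+e+3$ is odd. Hence $\pi_1^{orb}(X,\Delta)=1$.

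All branch curves other than the $D_i$ and $B_j$ are rational, so Proposition \ref{criterion} gives the required structures on the required manifold. The prime multiplicities in $\Delta_1$ can be taken arbitrarily large. They are orders of isotropy groups of the Reeb flow, so infinitely many of these structures are inequivalent.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
Take the polynomial given by Proposition \ref{curves}, and assign the multiplicity $m_i$ to every factor in its $i$-th class. Proposition \ref{realize} then proves the theorem with $\kappa(s)=1+C_s(4C_s+5)$. \hfill$\Box$

\section{Proof of Theorem \ref{counter}}
Choose primes $d_1,\dots,d_{21}$ with $d_{j+1}>22d_j^2$, and put
$$g_j=11d_j^2+1\quad(j\leq21),\qquad g_{22}=2,\qquad g_{23}=5.$$
Choose distinct primes $p_1,\dots,p_{23}$ that are larger than $d_{21}$ and congruent to $1$ modulo $11$. Let $M$ be the Smale manifold with
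\begin{equation}\label{H2}
H_2(M,\Z)=\Z\oplus(\Z/11)^2\oplus\bigoplus_{j=1}^{23}\Bigl((\Z/p_j)^2\oplus(\Z/p_j^2)^{2g_j}\Bigr).
\end{equation}

\noindent\textbf{Step I. A negative Sasakian structure on $M$.}
Let $C_0\subset\PP^2$ be a smooth cubic and fix a flex of it. Take local coordinates $u,v$ at the flex, where $v=0$ is $C_0$ and $u=0$ is a line transverse to $C_0$. Let $X$ be the weighted blow-up in which $u$ has weight $1$ and $v$ has weight $11$. Its exceptional curve $E$ has $E^2=-\frac1{11}$. The only singular point $o$ of $X$ has type $A_{10}$, with chart $u=\xi_1\xi_2$, $v=\xi_2^{11}$.

Let $\ell$ be the pull-back of a line. The strict transforms of the cubic, of its inflectional tangent and of the line $u=0$ are
$$C\sim3\ell-11E,\qquad T\sim\ell-3E,\qquad \Lambda\sim\ell-E.$$
Thus $K_X\sim-C$, and
$$C^2=-2,\quad C\cdot T=0,\quad C\cdot E=1,\quad T^2=\tfrac2{11},\quad T\cdot E=\tfrac3{11}.$$
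The curve $C$ misses $o$. The curves $\Lambda$ and $E$ are the axes $\xi_1=0$ and $\xi_2=0$ at $o$, and $T$ meets each of them only at $o$. We have
$$4T\sim\Lambda+C,\qquad 7T\sim E+2C+\ell,\qquad 11T\sim3C+2\ell.$$
So $|11T|$ is base point free, and $o$ is the only base point of $|4T|$ and of $|7T|$. At $o$, general members of $|4T|$ and $|7T|$ have semi-invariant equations with linear parts $\xi_1$ and $\xi_2$ respectively. They are therefore the two axes of a chart.

Put $e_j=11d_j$ for $j\leq21$, $e_{22}=4$ and $e_{23}=7$. Let $D_j\in|e_jT|$ be general. These curves are connected, since $T$ is nef and big. By Bertini's theorem they are smooth and cross normally away from $o$. They are disjoint from $C$, and only $D_{22}$ and $D_{23}$ pass through $o$. As $(K_X+D_j)\cdot D_j=2e_j^2/11$, formula \eqref{adj} gives $g(D_j)=g_j$.

Give $C$ the multiplicity $m=11p_1\cdots p_{23}$, and give $D_j$ the multiplicity $p_j^2$. The abelian group $G_o$ has cyclic Sylow subgroups, of orders $11$, $p_{22}^2$ and $p_{23}^2$, so it is cyclic. This defines an orbifold $(X,\Delta)$.

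Let $\Delta_0$ be the part of $\Delta$ supported on $C$. Then $\pi_1^{orb}(X,\Delta_0)$ is a quotient of $\pi_1(\PP^2\setminus C_0)=\Z/3$, which is generated by the meridian. Since $3\nmid m$, it is trivial. In Lemma \ref{nori}, a general member of $|11T|$ gives the relation $\sum2e_j\omega_j=0$. Since $p_j\nmid2e_j$, we get $\pi_1^{orb}(X,\Delta)=1$.

The two negative curves $C$ and $E$ span the cone of curves of $X$. Numerically $K^{orb}=\tau T-C/m$ with $\tau>1$. This class is positive on $C$ and on $E$, so it is ample.

Put $L'=K^{orb}+2E+2A$, where $A$ is a Cartier divisor so ample that $L'$ is ample. Away from $o$ the local groups act on $L'$ as they do on $K^{orb}$, and hence faithfully. The same is true of the two reflection subgroups of $G_o$. The subgroup of order $11$ acts trivially on $K^{orb}$ by Lemma \ref{local}, and nontrivially on $2E$. Hence $L'$ is faithful.

Write $L'=rL$ with $r>0$ and $L$ primitive. Then $M(L)$ is a simply-connected negative Sasakian manifold with homology \eqref{H2}. By \eqref{gysin}, $c_1(\cD)=2[E+A]$, so $M(L)$ is spin. It is therefore diffeomorphic to $M$.

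\medskip
\noindent\textbf{Step II. Counting singular points.}
We use the orbifold Bogomolov-Miyaoka-Yau inequality in the following form. Let $Y$ be a projective surface with quotient singularities of orders $n_o$. If $K_Y$ is nef \cite{Miy,Meg}, or if $-K_Y$ is nef \cite{KM}, then $\sum_o(1-1/n_o)$ is at most the topological Euler number of $Y$.

\begin{lemma}\label{eight}
Let $X$ be a projective surface with cyclic quotient singularities, with $X^0$ simply-connected, and with $b_2(X)$ and the Picard number both equal to $2$. Then $X$ has at most $8$ singular points. If $K_X$ is not nef, then one of the following holds.
\begin{enumerate}
\item[(a)] There is a $\PP^1$-fibration $X\to\PP^1$ with irreducible fibers, and at most two fibers contain singular points of $X$.
\item[(b)] There is a morphism $X\to Y$ that contracts one curve, where $Y$ has quotient singularities and $b_2(Y)=1$.
\end{enumerate}
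Let $E$ be the support of a fiber through a singular point in (a), or the contracted curve in (b). Then its strict transform $\widetilde E\subset\widetilde X$ is a $(-1)$-curve. It meets at most two exceptional curves of $\widetilde X\to X$, each transversally in one point.
\end{lemma}
\begin{proof}
The Euler number of $X$ is $4$, which gives the bound when $K_X$ is nef. Otherwise contract a $K_X$-negative extremal ray. This gives either a $\PP^1$-fibration with irreducible fibers, whose base is $\PP^1$ because $b_1(X)=0$, or a morphism as in (b).

In both cases $\widetilde E^2<0$ and $K_{\widetilde X}\cdot\widetilde E\leq K_X\cdot E<0$, so $\widetilde E$ is a $(-1)$-curve. A fiber of a smooth ruled surface has simple normal crossing support, and so does the exceptional set of any resolution of a quotient singularity. This applies both before and after contracting $\widetilde E$, which proves the last assertion. In particular, $E$ contains at most two singular points.

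In case (b), one of $\pm K_Y$ is nef and $Y$ has Euler number $3$. So $Y$ has at most $6$ singular points, and $X$ has at most $8$.

In the fibration case, $\widetilde E$ is the only $(-1)$-curve in its fiber, so it has multiplicity at least two there. The trivial group $\pi_1(X^0)$ maps onto the orbifold fundamental group of the base, marked with the multiplicities of the fibers. So there are at most two multiple fibers.
\end{proof}

\noindent\textbf{Step III. The base of an arbitrary Sasakian structure on $M$.}
Now let $(X,\Delta)$ be the base of \emph{any} quasiregular Sasakian structure on $M$. Then $X^0$ is simply-connected and $b_2(X)=2$.

By Theorem \ref{kollar}, at most two branch curves have multiplicity divisible by $p_j$. By \eqref{H2} there are exactly two. One is a curve $C_j$ of genus one, whose multiplicity has $p_j$-part $p_j$. The other is a curve $D_j$ of genus $g_j$, whose multiplicity has $p_j$-part $p_j^2$. They are disjoint and span $H_2(X,\Q)$. So $X$ has Picard number two, and by the Hodge index theorem one of $C_j^2$, $D_j^2$ is positive and the other is negative.

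Such a surface has at most two curves of negative self-intersection. By Lemma \ref{eight}, at most $16$ branch curves pass through singular points. The $D_j$ are distinct, since their genera are. So for at least three indices $j\leq21$ we have $D_j\subset X^0$ and $C_j^2<0$. For two of these indices, say $j<j'$, the curves $C_j$ and $C_{j'}$ coincide. Call this curve $C$, and put $d=d_j$ and $d'=d_{j'}$.

The numerical classes of Cartier divisors orthogonal to $C$ form an infinite cyclic group. Let $H$ be its generator for which $D_j\equiv xH$ and $D_{j'}\equiv x'H$ with positive integers $x,x'$. The class $H$ is nef. Both $h=H^2>0$ and $\lambda=K_X\cdot H$ are integers, and \eqref{adj} gives
\begin{equation}\label{dioph}
x(hx+\lambda)=22d^2,\qquad x'(hx'+\lambda)=22d'^2.
\end{equation}
Since $\widetilde X$ is simply-connected, $H^1(\widetilde X,K_{\widetilde X})=0$. So the holomorphic one-form on the strict transform $\widetilde C$ lifts to a section of $K_{\widetilde X}+\widetilde C$. Hence $K_X+C$ is linearly equivalent to an effective divisor $W$, and $\lambda=W\cdot H\geq0$.

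We claim that $\lambda=0$. By the first equation in \eqref{dioph}, $h+\lambda\leq22d^2<d'$. If $\lambda>0$, then the prime $d'$ does not divide both $x'$ and $hx'+\lambda$. One of these two factors is then divisible by $d'^2$, and the other is at most $22$. As $x'$ is the smaller factor,
$$d'^2\leq hx'+\lambda\leq22(h+\lambda)<22d',$$
which is false. So $\lambda=0$. Now \eqref{dioph} shows that $h$ divides $22$ and that $22h$ is a square. Hence $h=22$.

The only curve orthogonal to $H$ is $C$, so $W=iC$ with $i\geq0$. By \eqref{adj}, $iC^2=(K_X+C)\cdot C\geq0$, and so $i=0$. Therefore
$$K_X\sim-C,$$
and \eqref{adj} shows that $C\subset X^0$. Thus $K_X$ is Cartier, all singular points have type $A$, and $K_{\widetilde X}\sim-\widetilde C$. Put $c=-C^2\geq1$. Noether's formula gives $b_2(\widetilde X)=10+c$. Since $K_X^2<0$, the divisor $K_X$ is not nef, so (a) or (b) of Lemma \ref{eight} holds.

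For a curve $\widetilde E$ as in that lemma there are three possibilities.
\begin{enumerate}
\item It meets two exceptional $(-2)$-curves $R,R'$. Then $(2\widetilde E+R+R')^2=0$.
\item It meets just one, $R$, which has two neighbors $R',R''$ in its chain. Then $(2\widetilde E+2R+R'+R'')^2=0$.
\item It meets at most one, and that one is an end of its chain. Then $\widetilde E$ together with the chain contracts to a smooth point.
\end{enumerate}
In case (a) the fiber of $\widetilde X$ is not negative definite, so (1) or (2) holds. By Zariski's lemma the divisor of square zero is supported on the whole fiber. Thus $\widetilde X$ has at most two reducible fibers, each with at most four components. This gives $b_2(\widetilde X)\leq8$, a contradiction.

So we are in case (b), and (3) holds. Let $a-1\geq0$ be the length of the chain. Then $E^2=-1/a$, and the pull-back of the Cartier divisor $-K_Y$ is $A=C+aE$. Since $-K_Y$ is effective and nonzero, it is ample. By Noether's formula its degree $\delta=A^2=a-c$ equals $10-b_2(\widetilde Y)$. So $1\leq\delta\leq9$, and $\delta=9$ only if $Y$ is smooth.

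The number $b=H\cdot E$ is an integer, and $H\cdot A=ab$. Expanding $H$ in the orthogonal basis $A,E$ gives $h=a^2b^2/\delta-ab^2$, that is,
$$22\,\delta=a\,c\,b^2,\qquad a=\delta+c.$$
The left side is not divisible by $11^2$, so $11$ divides $a$ or $c$. If $11\mid c$, then $ac\geq11(11+\delta)>22\delta$. If $a\geq22$, then $ac\geq22\cdot13>22\delta$. Hence $a=11$ and $cb^2=2(11-c)$. So $c$ divides $22$, and $2\leq c\leq10$. We conclude that $c=2$ and $\delta=9$. Thus \emph{$X$ has exactly one singular point $o$, and it has type $A_{10}$.}

\medskip
\noindent\textbf{Step IV. The obstruction.}
Let $B\neq C$ be an irreducible curve with $B^2<0$. Its strict transform has $\widetilde B^2<0$ and $K_{\widetilde X}\cdot\widetilde B\leq0$, so it is rational. Hence $C$ is the only negative curve of positive genus, and $C_{22}=C_{23}=C$. So $D_{22}$ and $D_{23}$ are orthogonal to $C$. If one of them lay in $X^0$, it would be an integer multiple of $H$, and its value of $2g-2$ would be divisible by $22$. These values are $2$ and $8$. So both curves pass through $o$, and they are the two axes there.

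Next we find their multiplicities. Let $j\in\{22,23\}$. By Theorem \ref{kollar}, a prime that divides the multiplicity of $D_j$ divides the order of the torsion in \eqref{H2}. It is not $11$, because the $11$-torsion has rank two and $g_j\geq2$. It is not $p_i$ with $i\neq j$, because $D_j$ is neither $C_i$ nor $D_i$. So the multiplicity of $D_j$ is $p_j^2$, which is congruent to $1$ modulo $11$. By Lemma \ref{local}, the group $G_o\cap\SL_2$ has order $11$.

On the other hand, \eqref{H2} shows that $11$ divides the multiplicity of some branch curve. Proposition \ref{obstruction} now gives $c_1(\cD)\neq0$. By approximation this holds for every Sasakian structure on $M$, and Theorem \ref{bgm} completes the proof of Theorem \ref{counter}. \hfill$\Box$

\medskip
We close with two consequences of Theorem \ref{main}. The first shows that $b_2(M)$ and $t(M)$ in Theorem \ref{counter} are as small as possible.

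\begin{corollary}\label{cor1}
A Smale manifold with $t(M)\leq1$ or $b_2(M)=0$ is Lorentzian Sasaki-Einstein if and only if it is Sasakian. If $t(M)\leq1$ and $b_2(M)\geq1$, it is always both.
\end{corollary}
\begin{proof}
The second statement is the case $s=0$ of Theorem \ref{main}. The case $b_2(M)=0$ is due to Mu\~noz, Sch\"utt and Tralle. A Sasakian structure is then positive or negative \cite[Proposition 7.5.29]{BG}, and if $M$ has a positive one, it also has a negative one \cite{MST}. Since $H^2(M,\Z)=0$, Theorem \ref{bgm} applies.
\end{proof}

The second has the manifolds $\#kS^2\times S^3$ as its case $g=0$.

\begin{corollary}
For all $k\geq0$, $g\geq0$ and $m\geq2$, the Smale manifold with $H_2=\Z^k\oplus(\Z/m)^{2g}$ has negative Sasaki $\eta$-Einstein and Lorentzian Sasaki-Einstein metrics.
\end{corollary}
\begin{proof}
By Corollary \ref{cor1}, it is enough to find a Sasakian structure when $k=0$ and $g\geq1$. Put $d=2(g+1)m-1$ and take the link of the isolated singularity
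$$x^d+y^{g+1}z+z^2x+w^m=0.$$
For $g=1$ such links appear in \cite{Gom2}. The link is a Sasakian Smale manifold \cite{BG}. Since $d$ is prime to $m$, its base is $\PP(1,m,(g+1)m-1)$, with the single branch curve $w=0$ of multiplicity $m$. This curve is birational to $z^2+y^{g+1}z+1=0$, which has genus $g$. Theorem \ref{kollar} gives the required homology.
\end{proof}

\end{document}
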